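\documentclass[aps,pre,onecolumn,notitlepage,amsmath]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hg}{\hat{\gamma}}

\begin{document}

\title{The Griffiths exponent of a toy model for anomalous transport\\ near the Many-Body Localization transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous analysis of the toy model of Schir\'o and Tarzia, in which infinitely many copies of an Anderson chain are coupled, layer by layer, through random regular graphs with amplitude $\gamma$. For every disorder strength, a Griffiths phase survives at infinite length and infinite time over a whole interval of couplings. The wave packet spreads as a sub-diffusive power of time, and our upper and lower bounds on the exponent agree to leading order: $\beta\simeq\gamma\nu/2\lambda$. Here $\lambda$ is the Lyapunov exponent of the bare chain and $\gamma\nu$ is a density of resonances for which we give an exact formula. At large $\gamma$ transport is diffusive, so the model has a dynamical transition at a finite, non-zero coupling. The constant $\nu$ also fixes the probability that a finite sample is insulating. The local density of states has a power-law distribution governed by $2\beta$, and its typical value has an essential singularity. Average correlations decay exponentially, over a length that stays bounded as $\gamma\to0$. The proofs use an exact mapping of the unitary dynamics onto a resistor-capacitor network.
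\end{abstract}

\maketitle

\section{Introduction}

Disordered quantum chains close to Many-Body Localization (MBL) display slow, apparently sub-diffusive transport. The usual explanation is a Griffiths effect~\cite{agarwal,rg}. Insulating segments are exponentially rare in their length but have an exponentially large resistance, so the chain should behave as a classical circuit with power-law distributed resistors~\cite{alexander}. Deriving this picture from a Hamiltonian is difficult, and in simulations an asymptotic power law is hard to tell from a long crossover~\cite{safonova}.

Rigorous work on this mechanism has produced upper bounds on transport. De Roeck, Huveneers and Olla proved slower-than-diffusive transport for chains with sparse interactions~\cite{dho} (see also Ref.~\cite{nr}), and normal heat conduction has been excluded in strongly disordered spin chains~\cite{dghp}. These results do not separate sub-diffusion from localization, and they do not determine the exponent.

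Schir\'o and Tarzia proposed a single-particle Hamiltonian designed to isolate the mechanism~\cite{st}. It consists of Anderson chains of length $L$, coupled by local random matrices of strength $\gamma$. Solving the cavity equations numerically, they found that a sample is insulating with probability $e^{-L\gamma/\hg_c}$. For $\gamma\sim1/L$ they reported a broad distribution of the Local Density of States (LDoS) and stretched exponential average correlations, which they related to a Kosterlitz-Thouless scenario. Exact diagonalizations with $L\le48$ showed sub-diffusion. The model was studied further in Ref.~\cite{turkeshi}, alongside a non-unitary analogue with random dephasing~\cite{taylor}.

In this paper we take $L=\infty$ at fixed $\gamma$ and prove that, for small $\gamma$, the displacement at energy $E$ is bounded above \emph{and below} by powers of time. Both exponents satisfy
\begin{equation}\label{eq:main}
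\beta^\pm(E)=\frac{\gamma\,\nu(E)}{2\lambda(E)}\,[1+o(1)]\qquad(\gamma\to0),
\end{equation}
where $\lambda$ and $\nu$ are properties of a single Anderson chain. We also prove diffusion at large $\gamma$. To our knowledge, this is the first proof of matching bounds for Griffiths sub-diffusion under a Hamiltonian evolution. The same analysis establishes the exponential law of Ref.~\cite{st}, with $\hg_c=1/\nu$, and shows that the stretched exponential cannot hold asymptotically.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:exact} gives the exact relations and the equivalent network. The metal/insulator transition is treated in Sec.~\ref{sec:ploc}, the LDoS and the correlations in Sec.~\ref{sec:static}, and the dynamics in Sec.~\ref{sec:dyn}. Section~\ref{sec:concl} summarizes the results and their limits. The proofs of two propositions are deferred to Apps.~\ref{app:network}--\ref{app:cells}.

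\section{The model and the observables}\label{sec:model}

Let $(h\psi)_i=\psi_{i+1}+\psi_{i-1}+\epsilon_i\psi_i$, with i.i.d. energies $\epsilon_i$ uniform on $[-W/2,W/2]$ and $W>0$ arbitrary. In Ref.~\cite{st} one takes $M$ identical copies of $h$. The $M$ sites of each layer $i$ are joined, with amplitude $\gamma$, along an independent random regular graph of degree $d=k+1\ge3$. As in the analytical part of that work, we set $M=\infty$. The lattice is then a tree, and the signs of the hoppings are immaterial.

Let $\Gamma$ be the group generated by symbols $s_{i,n}$ ($i\in\mathbb{Z}$, $1\le n\le d$), subject only to $s_{i,n}^2=e$. It acts on $\ell^2(\Gamma)$ by left multiplication. The sites of the tree are the pairs $(i,g)\in\mathbb{Z}\times\Gamma$, and
\begin{equation}\label{eq:H}
H=h\otimes1+\gamma\sum_i|i\rangle\langle i|\otimes A_i,\qquad A_i=\sum_{n=1}^d s_{i,n}.
\end{equation}
We write $\cG=(H-z)^{-1}$, with $z=E+\ii\eta$ and $\eta>0$. Its blocks $\cG_{ij}$ belong to the von Neumann algebra of $\Gamma$, on which $\tau(Y)=\langle e|Y|e\rangle$ is a trace. Define
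\[
G_{ij}=\langle i,e|\cG|j,e\rangle,\qquad
P_{ij}=\tau(\cG_{ij}\cG_{ij}^\dagger)=\sum_g|\langle i,e|\cG|j,g\rangle|^2,\qquad
a_i=\im G_{ii}=\eta\sum_jP_{ij}.
\]
Thus $a_i/\pi$ is the LDoS.

Let $\hat x$ be the layer index and $\E$ the disorder average. We study the mean square displacement averaged over a time $T=1/\eta$. By Parseval's identity it splits into contributions of given energy:
\begin{equation}\label{eq:X}
X^2(T)=\frac2T\int_0^\infty\! e^{-2t/T}\,\E\big\|\hat x\,e^{-\ii tH}|0,e\rangle\big\|^2\mathrm{d}t
=\int X^2(E,T)\,\mathrm{d}E,\qquad
X^2(E,T)=\frac\eta\pi\,\E\sum_jj^2P_{0j}.
\end{equation}
We denote by $\beta^+(E)$ and $\beta^-(E)$ the upper and lower limits of $\log X^2(E,T)/(2\log T)$ as $T\to\infty$. The exponents $\beta^\pm$ are defined in the same way from $X^2(T)$. Since $\|[H,\hat x]\|\le2$, one has
\begin{equation}\label{eq:tail}
\sum_j(j-i)^2P_{ij}\le4\|\cG\|^4 .
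\end{equation}
Hence energies at distance more than $1$ from the spectrum contribute only $O(1/T)$ to $X^2(T)$.

\subsection{Known facts}

A subscript or superscript $J$ denotes restriction of the Hamiltonian to an interval $J$ of layers. Let $(E_\alpha,\psi_\alpha)$ be the real normalized eigenpairs of $h_J$, and let $n_I$ be the number of eigenvalues in an interval $I$. Put $D_J=\det(h_J-E)$. We use three standard results.

\begin{itemize}
\item[(F1)] \emph{Wegner and Minami estimates}~\cite{wegner,minami}. For every $i\in J$, $\E\sum_{E_\alpha\in I}\psi_\alpha(i)^2\le|I|/W$. Moreover $\E\,n_I(n_I-1)\le(\pi|I||J|/W)^2$.
\item[(F2)] \emph{Localization}~\cite{ks}. Uniformly in $J$, $\E\sum_\alpha|\psi_\alpha(i)\psi_\alpha(j)|\le Ce^{-c|i-j|}$.
\item[(F3)] \emph{Large deviations}~\cite{ld}. The Lyapunov exponent $\lambda(E)$ is positive and continuous. For each $\delta>0$, the probability that $\big|\log|D_J|-\lambda|J|\big|>\delta|J|$ is at most $Ce^{-c|J|}$, uniformly for $E$ in compact sets. The same then holds for the norm of the transfer matrix, whose entries are such determinants.
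\end{itemize}
We also need the Akemann-Ostrand formula for the norm of a linear combination of the generators~\cite{ao}. For a real normalized $\psi$ it reads
\begin{equation}\label{eq:r}
r(\psi):=\Big\|\sum_i\psi_i^2A_i\Big\|=\min_{s\ge0}\Big[2s+d\sum_i\Big(\sqrt{s^2+\psi_i^4}-s\Big)\Big].
\end{equation}
In particular $\|A_i\|=2\sqrt k$. Therefore $0<r\le2\sqrt k$, and $r$ is a Lipschitz function of $\psi\in\ell^2$.

\subsection{The density of resonances}

For fixed real $E$ there is almost surely a unique $\phi\in\ell^2$ with $\phi_0=1$ that solves $(h-E)\phi=0$ away from the origin. It becomes an eigenvector when $\epsilon_0$ is set to $\epsilon_*=E-\phi_1-\phi_{-1}$. We define
\begin{equation}\label{eq:nu}
\nu(E)=\frac2W\,\E\Big[r\big(\phi/\|\phi\|\big)\,\mathbf{1}\{|\epsilon_*|\le W/2\}\Big].
\end{equation}
This is the bare density of states multiplied by the mean of $2r(\psi)$ over eigenfunctions of energy $E$. In App.~\ref{app:nu} we construct $\phi$ and show that $\nu$ is continuous, and positive for $|E|<2+W/2$. It vanishes for $|E|>2+W/2$, where $h$ can have no eigenvalue.

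Unless stated otherwise, $|E|\le W/2+4$, $0<\eta\le\gamma^2$, and $\delta>0$ is a small fixed tolerance. ``Small $\gamma$'' refers to a threshold that depends only on $k$, $W$ and $\delta$. The positive constants $c,C$ depend only on these three parameters, while $c_\gamma,C_\gamma$ may also depend on $\gamma$.

\section{Exact relations and the equivalent network}\label{sec:exact}

The relations of this section hold for all $\gamma>0$, $E\in\mathbb{R}$ and $\eta>0$. Removing an intra-layer edge in layer $i$ splits the tree into two isomorphic branches. Let $u_i/\gamma$ be the Green's function at the root of either branch. Let $G_i^{(l)}$ and $G_i^{(r)}$ be the Green's functions at $(i,e)$ when its left or right edge is removed. All three have positive imaginary part, and Schur complements give the cavity equations of Ref.~\cite{st}:
\begin{equation}\label{eq:cavity}
\frac1{G_i^{(l,r)}}=\epsilon_i-z-G^{(l,r)}_{i\pm1}-d\gamma u_i,\qquad
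\gamma\Big(\frac1{u_i}+ku_i\Big)=\epsilon_i-z-G^{(l)}_{i+1}-G^{(r)}_{i-1}.
\end{equation}
Eliminating the branches attached to the chain $g=e$ gives the first of the following relations, and gluing two branches gives the second:
\begin{equation}\label{eq:dyson}
G=(h-z-d\gamma u)^{-1},\qquad \gamma G_{ii}=\frac{u_i}{1-u_i^2}.
\end{equation}
Here $u=\mathrm{diag}(u_i)$.

The imaginary part of the second of Eqs.~(\ref{eq:cavity}) shows that $|u_i|^2<1/k$. By Eq.~(\ref{eq:dyson}), $d\gamma\im u_i=\Lambda_ia_i$, where
\[
\Lambda_i=d\gamma^2\,\frac{|1-u_i^2|^2}{1+|u_i|^2}\in\big[\gamma^2/2,\;2d\gamma^2\big].
\]
The Ward identity for $G$ therefore reads
\begin{equation}\label{eq:ward}
a_i=\sum_j|G_{ij}|^2w_j,\qquad w_j=\eta+\Lambda_ja_j .
\end{equation}
Multiplying the inequalities $a_i\ge|G_{ij}|^2\Lambda_ja_j$ and $a_j\ge|G_{ij}|^2\Lambda_ia_i$, we obtain a bound that is uniform in $\eta$ and in the disorder:
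\begin{equation}\label{eq:apriori}
|G_{ij}|\le\sqrt2/\gamma\qquad\text{for all }i,j.
\end{equation}
Finally, if $\Theta$ projects on the layers to the right of $l$, then $[\Theta,G]=G[h,\Theta]G$. In components,
\begin{equation}\label{eq:wronsk}
G_{ij}=G_{i,l+1}G_{lj}-G_{il}G_{l+1,j}\qquad(i\le l<j).
\end{equation}

\subsection{The resistor-capacitor network}

Introduce conductances $c_{ij}$ between layers and capacitive admittances $\mu_i$:
\[
c_{ij}=w_i|G_{ij}|^2w_j,\qquad \mu_i=\eta\,w_i/\Lambda_i .
\]
A \emph{trial potential} is a real sequence $\varphi_i=i+\chi_i$, where $\chi_0$ is a square-integrable function of the disorder and $\chi_i$ is its translate.

\begin{proposition}\label{prop:network}
For all $\gamma$, $E$ and $T=1/\eta$,
\begin{equation}\label{eq:var}
X^2(E,T)=\frac{2T}{\pi}\min_\varphi\cE(\varphi),\qquad
\cE(\varphi)=\E\Big[\frac12\sum_jc_{0j}(\varphi_j-\varphi_0)^2+\mu_0\chi_0^2\Big].
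\end{equation}
\end{proposition}

The proof is in App.~\ref{app:network}. The solvability of models with infinitely many orbitals goes back to Refs.~\cite{orbital}, and the reading of local self-energies as voltage probes to Refs.~\cite{probes}. The variational principle is of the kind familiar for reversible random walks~\cite{kv}. The difficulty here is that the $c_{ij}$ depend on the whole disorder through the non-linear Eqs.~(\ref{eq:dyson}), and must be controlled as $\eta\to0$.

By Eqs.~(\ref{eq:ward}) and~(\ref{eq:wronsk}) and the Cauchy-Schwarz inequality, the total conductance across a bond obeys
\begin{equation}\label{eq:cut}
\sum_{i\le l<j}c_{ij}\le(a_l+a_{l+1})^2 .
\end{equation}

\subsection{Intuitive origin of the exponent}

The following picture is only a guide to the proofs. To first order in $\gamma$, each localized level broadens into a band of half-width $\gamma r(\psi_\alpha)$. The levels whose band covers $E$ act as thermal inclusions, and their spatial density is $\gamma\nu$. A segment of length $\ell$ without inclusions has probability $e^{-\gamma\nu\ell}$ and resistance $e^{2\lambda\ell}$. At time $T$ the particle is stopped by segments with $e^{2\lambda\ell}\sim T$. These lie a distance $T^{\gamma\nu/2\lambda}$ apart, which suggests Eq.~(\ref{eq:main}).

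\section{Resonances and the metal/insulator transition}\label{sec:ploc}

Thermal inclusions and insulating segments can be recognized from local information, whatever the disorder is elsewhere. Let $m=\lceil\log^2\gamma\rceil$ and $N=m^2$. The grid points $x_n=nN$ divide the chain into cells $\cC_n=(x_n,x_{n+1})$. We write $J_n=(x_{n-1},x_{n+1})$ for a double cell.

\begin{proposition}\label{prop:cells}
For small $\gamma$ there are events ``$\cC_n$ is hot'', determined by the disorder in $\cC_n$, and ``$\cC_n$ is cold'', determined by the disorder in $J_n$. They do not depend on $\eta$ and have the following properties.
\begin{itemize}
\item[(i)] A cell is hot with probability at least $\gamma N(\nu-\delta)$. Any $s$ given cells are all cold with probability at least $e^{-\gamma Ns(\nu+\delta)}$.
\item[(ii)] Every hot cell contains a layer with $a_i\ge1$.
\item[(iii)] If $\ell\ge3N$ and all cells meeting $[y-\ell,y+\ell]$ are cold, then
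\begin{equation}\label{eq:cold}
a_y\le\gamma^{-5}\big(\eta+e^{-2(\lambda-\delta)(\ell-3N)}\big).
\end{equation}
\end{itemize}
\end{proposition}

The proof is in App.~\ref{app:cells}. As a first application, consider the cavity equations for $L$ layers with periodic boundary conditions. They are the equations of the Hamiltonian~(\ref{eq:H}) with $\epsilon_{i+L}=\epsilon_i$. Let $P_{\rm loc}$ be the probability that such a sample is insulating, meaning that all the $a_i$ vanish as $\eta\to0$.

\begin{theorem}\label{th:ploc}
For small $\gamma$ and all $L\ge\gamma^{-1/2}$,
\[
e^{-(\nu+2\delta)\gamma L}\le P_{\rm loc}\le e^{-(\nu-2\delta)\gamma L}.
\]
In particular, if $\gamma=\hg/L$ and $L\to\infty$, then $P_{\rm loc}\to e^{-\hg/\hg_c}$ with $\hg_c=1/\nu(E)$.
\end{theorem}

\begin{proof}
Divide one period into $s=\lfloor L/N\rfloor$ cells, using grid spacings $N$ or $N+1$. This does not affect the arguments of App.~\ref{app:cells}, and $Ns=L[1-o(1)]$. If all cells are cold, Eq.~(\ref{eq:cold}) with $\ell\to\infty$ gives $a_y\le\gamma^{-5}\eta$ for all $y$. If one cell is hot, the sample is not insulating, by (ii). Different cells are hot independently, so both bounds follow from (i).
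\end{proof}

At large $W$, Eq.~(\ref{eq:nu}) gives $\nu(0)\simeq4\sqrt k/W$ (App.~\ref{app:nu}). This recovers the strong-disorder estimate of Ref.~\cite{st}.

\section{Static properties of the Griffiths phase}\label{sec:static}

\subsection{Distribution of the LDoS}

We return to the infinite chain and first bound the propagation from below. Introduce the transfer matrices
\[
\Phi_l=\begin{pmatrix}z+d\gamma u_l-\epsilon_l&-1\\1&0\end{pmatrix}.
\]
For $i<j$ the product $\Phi_j\cdots\Phi_{i+1}$ maps $(G_{i,i+1},G_{ii})$ to $(G_{i,j+1},G_{ij})$. It has determinant one, so its inverse has the same norm. Moreover $G_{i,j+1}G_{jj}=G_{ij}G_{j,j+1}$, since both sides equal $-G_{ij}G_{jj}G^{(l)}_{j+1}$. Together with Eq.~(\ref{eq:apriori}) this gives, for all $\gamma$ and $\eta$,
\begin{equation}\label{eq:lower0}
|G_{ij}|\ge\frac{\gamma\,|G_{ii}G_{jj}|}{3\,\|\Phi_j\cdots\Phi_{i+1}\|}.
\end{equation}

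\begin{lemma}\label{lem:lower}
For small $\gamma$, with probability at least $1-Ce^{-c\ell}$, all pairs $i,j$ in a given interval $[y,y+\ell]$ satisfy
\[
|G_{ij}|\ge c\gamma\,|G_{ii}G_{jj}|\,e^{-(\lambda+\delta)\ell}.
\]
\end{lemma}

\begin{proof}
Let $\Phi^0_l$ be the matrix at $\gamma=\eta=0$. By (F3) we can fix $b$ such that $\xi=\log(2\|\Phi^0_b\cdots\Phi^0_1\|)$ has mean at most $b(\lambda+\delta/2)$. We have $\|\Phi_l-\Phi_l^0\|\le C\gamma$, and products of transfer matrices have norm at least one. Hence $\|\Phi_b\cdots\Phi_1\|\le e^\xi$ for small $\gamma$.

Cut the interval into blocks of length $b$. The corresponding copies of $\xi$ are independent, positive and bounded. By Hoeffding's inequality their sum exceeds $(\lambda+\delta)\ell$ with probability at most $Ce^{-c\ell}$. Outside this event, every product in Eq.~(\ref{eq:lower0}) has norm at most $Ce^{(\lambda+\delta)\ell}$.
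\end{proof}

\begin{theorem}\label{th:ldos}
For $|E|<2+W/2$ and $v>0$,
\[
\lim_{\gamma\to0}\ \lim_{\eta\to0}\ \Pp\big(a_0<e^{-v/\gamma}\big)=e^{-v\nu/\lambda}.
\]
The inner limit may be read either as an upper or as a lower limit.
\end{theorem}

\begin{proof}
First take $\ell=(v+\delta)/[2\gamma(\lambda-\delta)]$. With probability at least $e^{-2\gamma(\nu+\delta)\ell}-o(1)$, all cells meeting $[-\ell,\ell]$ are cold. Equation~(\ref{eq:cold}) then gives $a_0<e^{-v/\gamma}$ for small $\gamma$ and all sufficiently small $\eta$.

For the converse we must exclude a very small $|G_{00}|$. As a function of $\epsilon_1$, the quantity $g=G_1^{(l)}$ is bounded and analytic in the lower half-plane, where $\im g\ge|\im\epsilon_1|\,|g|^2$. Thus $|g|\le1$ at $\epsilon_1=-\ii$. Applying the Poisson formula at that point to the harmonic function $\operatorname{Re}(-\ii g)^{1/2}\ge|g/2|^{1/2}$ yields $\E|g|^{1/2}\le C$. The same bound holds for $G^{(r)}_{-1}$. Since
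\[
1/G_{00}=\epsilon_0-z-d\gamma u_0-G_1^{(l)}-G_{-1}^{(r)},
\]
we get $\Pp(|G_{00}|<\gamma)\le C\gamma^{1/2}$.

Now take $\ell=(v-\delta)/[2\gamma(\lambda+\delta)]$. With probability at least $1-e^{-2\gamma(\nu-\delta)\ell}-o(1)$, the following all hold: $[-\ell,\ell]$ contains a hot cell, $|G_{00}|\ge\gamma$, and Lemma~\ref{lem:lower} applies on $[-\ell,0]$ and on $[0,\ell]$. Keep in Eq.~(\ref{eq:ward}) only a layer $j$ of the hot cell with $a_j\ge1$. This gives
\[
a_0\ge c\gamma^6e^{-2(\lambda+\delta)\ell}>e^{-v/\gamma}.
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

On the logarithmic scale of the theorem, the LDoS has density proportional to $a^{-1+\gamma\nu/\lambda}$. This refines the $1/a$ law of Ref.~\cite{st}, and by Eq.~(\ref{eq:main}) the correction to the exponent is $2\beta$ to leading order. The median LDoS has the essential singularity $\exp\{-[1+o(1)]\lambda\log2/(\nu\gamma)\}$.

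\subsection{Average correlations}

Set $\Delta=\gamma^{3/4}$. We call an interval $J$ \emph{regular} if $R^J=(h_J-E)^{-1}$ has norm at most $1/\Delta$. Tunneling across a regular interval is stable under arbitrary on-site perturbations.

\begin{lemma}\label{lem:stab}
Let $J=[p,q]$ be regular. Let $V_l$ be numbers, or operators on an auxiliary space, with $\|V_l\|\le\Delta/(2|J|)$. Then $K=(h_J-E+\sum_l|l\rangle\langle l|\otimes V_l)^{-1}$ satisfies
\[
\|K\|\le2/\Delta,\qquad \|K_{pq}\|,\ \|K_{qp}\|\le2/|D_J| .
\]
\end{lemma}

\begin{proof}
The first bound follows from the Neumann series. Write $R=R^J$ and $\omega_j=\max_{l\ge j}|R_{pl}|$. This sequence is non-increasing, and $\omega_q=1/|D_J|$.

We claim that $\omega_l|R_{lj}|\le\omega_j/\Delta$ for all $l,j$. This is clear if $\omega_l\le\omega_j$. Otherwise $\omega_l=|R_{pl'}|$ for some $l\le l'<j$, and Cramer's rule gives $R_{pl'}R_{lj}=R_{pj}R_{ll'}$, which proves the claim.

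The identity $K_{pj}=R_{pj}-\sum_lK_{pl}V_lR_{lj}$ now shows that $\kappa=\max_j\|K_{pj}\|/\omega_j$ obeys $\kappa\le1+\kappa/2$. Hence $\|K_{pq}\|\le2\omega_q$. The bound on $K_{qp}$ follows by reflection.
\end{proof}

\begin{theorem}\label{th:corr}
There is $c>0$, depending only on $k$ and $W$, such that for small $\gamma$ and all $\eta\le\gamma^2$,
\[
\E|G_{0j}|^2\le\gamma^{-3}e^{-c|j|}.
\]
\end{theorem}

\begin{proof}
Let $J=(i,j)$ and $K=(h_J-z-d\gamma u)^{-1}$. The Schur complement onto the two layers $i,j$ gives
\[
G_{ij}=K_{i+1,j-1}\,(G_{ii}G_{jj}-G_{ij}^2).
\]
Suppose that $J$ is regular, $|J|\le N$ and $|D_J|\ge\gamma^{-4}$. Then Lemma~\ref{lem:stab} and Eq.~(\ref{eq:apriori}) give $|G_{ij}|\le8\gamma^2\le\gamma$.

Let $n=\lceil B\log(1/\gamma)\rceil$, with $B$ a large constant. Put $Z_s=\gamma$ if the conditions above hold for the four choices $i\in\{sn,sn+1\}$, $j\in\{sn+n,sn+n+1\}$. Otherwise put $Z_s=\sqrt2/\gamma$. In both cases $Z_s$ bounds these four entries of $G$. The $Z_s$ are independent. By (F1) and (F3) the second case has probability at most $\gamma^{1/2}$, so $\E(2Z_s)^{1/4}\le\gamma^{1/5}$.

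For $j>Sn$, we apply Eq.~(\ref{eq:wronsk}) at $l=n,2n,\dots,Sn$ and obtain
\[
|G_{0j}|\le\frac{\sqrt2}\gamma\min\Big\{1,\prod_{s=0}^{S-1}2Z_s\Big\}.
\]
Since $\min\{1,x\}^2\le x^{1/4}$, it follows that $\E|G_{0j}|^2\le2\gamma^{-2}\gamma^{S/5}$. The largest admissible $S$ is at least $j/n-1$, which gives the result with $c=1/(10B)$. Negative $j$ follow by symmetry.
\end{proof}

The same proof applies to the periodic sample for $|j|\le L$. At $\gamma=\hg/L$ the average correlation is therefore at most $(L/\hg)^3e^{-c|j|}$. The stretched exponential fitted in Ref.~\cite{st} cannot persist beyond distances of order $\log L$.

\section{Sub-diffusive and diffusive dynamics}\label{sec:dyn}

\subsection{Weak coupling}

\begin{theorem}\label{th:main}
For every $W>0$, $k\ge2$ and $|E|<2+W/2$,
\[
\lim_{\gamma\to0}\frac{\beta^\pm(E)}\gamma=\frac{\nu(E)}{2\lambda(E)},\qquad\qquad
\lim_{\gamma\to0}\frac{\beta^\pm}\gamma=\max_{E'}\frac{\nu(E')}{2\lambda(E')}.
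\]
In particular $0<\beta^-\le\beta^+<1/2$ for all sufficiently small $\gamma>0$.
\end{theorem}

\begin{proof}
Fix $\delta$, then a small $\gamma$, and let $T\to\infty$. All estimates are uniform in $E$.

\emph{Upper bound.} We choose a trial potential that jumps only at weak bonds. Let
\[
\mathcal{B}=\{y:\ a_y+a_{y+1}\le\sqrt\eta\},\qquad \varphi_i=\max\{y\in\mathcal{B}:\ y<i\},\qquad \ell=\frac{(1+\delta)\log T}{4(\lambda-\delta)}.
\]
For large $T$, Eq.~(\ref{eq:cold}) shows that $y\in\mathcal{B}$ whenever all cells meeting $[y-\ell,y+\ell+1]$ are cold. This event has probability at least $p_0=c\,e^{-2\gamma(\nu+\delta)\ell}$. Such events are independent for points $y$ spaced by $\lceil3\ell\rceil$. Thus $\chi_0=\varphi_0$ has a geometric tail, and $(\E\chi_0^4)^{1/4}\le C\ell/p_0$.

By Eq.~(\ref{eq:apriori}), $w_i\le C_\gamma$. The capacitive term of $\cE$ is therefore at most $C_\gamma\eta(\ell/p_0)^2$.

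By stationarity, the resistive term equals $\E\sum_{j>0}c_{0j}(\varphi_j-\varphi_0)^2$. We split it at $j_0=\log^2T$. For $j\le j_0$ we use $(\varphi_j-\varphi_0)^2\le j_0\sum_{0\le l<j}(\varphi_{l+1}-\varphi_l)^2$ and translate $l$ to the origin. These terms contribute at most
\[
j_0\,\E\Big[(\varphi_1-\varphi_0)^2\sum_{i\le0<j}c_{ij}\Big]\le Cj_0\,\eta\,(\ell/p_0)^2 .
\]
Here we used Eq.~(\ref{eq:cut}) and the fact that $\varphi_1=\varphi_0$ unless $0\in\mathcal{B}$.

Theorem~\ref{th:corr} and Eq.~(\ref{eq:apriori}) give $\E c_{0j}^2\le C_\gamma e^{-cj}$. By the Cauchy-Schwarz inequality, the terms with $j>j_0$ contribute at most
\[
C_\gamma\sum_{j>j_0}e^{-cj/2}\big[j^2+(\ell/p_0)^2\big]\le\eta\,(\ell/p_0)^2 .
\]
Proposition~\ref{prop:network} now yields
\begin{equation}\label{eq:up}
X^2(E,T)\le C_\gamma\,(\log T)^4\;T^{\gamma(1+\delta)(\nu+\delta)/(\lambda-\delta)}.
\end{equation}

\emph{Lower bound.} Suppose that $\nu(E)\ge3\delta$, and now set
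\[
\ell=\Big\lfloor\frac{(1-\delta)\log T}{2(\lambda+\delta)}\Big\rfloor,\qquad
\cL=\big\lceil e^{\gamma(\nu-2\delta)\ell}\big\rceil .
\]
For small $\gamma$ and large $T$ we have $\ell\ll\cL\le T^{\delta/2}$. Consider the event that every interval $[y,y+\ell]$ inside the window $[0,3\cL)$ contains a hot cell and satisfies the bound of Lemma~\ref{lem:lower}. It fails with probability at most
\[
3\cL\big[e^{-\gamma(\nu-\delta)(\ell-2N)}+Ce^{-c\ell}\big].
\]
This tends to zero for small $\gamma$, because $c$ does not depend on $\gamma$.

On this event, let $i_1<i_2<\cdots$ be the layers of the window with $a_i\ge1$. Each has $w_i\ge\gamma^2/2$ and $\mu_i\ge\eta$. Consecutive ones are at most $\ell+1$ apart. We therefore also require the bound of Lemma~\ref{lem:lower} on the intervals $[y,y+\ell+1]$, which only changes the constants. Then
\[
c_{i_si_{s+1}}\ge c_\gamma e^{-2(\lambda+\delta)\ell}\ge c_\gamma\,\eta\,\cL^2 .
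\]

Take any trial potential. There are two cases.
\begin{itemize}
\item The first and the last third of the window both contain some $i_s$ with $|\chi_{i_s}|<\cL/4$. Then $\varphi$ increases by at least $\cL/2$ between these two layers, in at most $3\cL$ steps. By the Cauchy-Schwarz inequality, $\sum_sc_{i_si_{s+1}}(\varphi_{i_{s+1}}-\varphi_{i_s})^2\ge c_\gamma\eta\cL^3$.
\item One of these two thirds has $|\chi_{i_s}|\ge\cL/4$ at all its layers $i_s$. There are at least $c\cL/\ell$ of them, so $\sum_s\mu_{i_s}\chi_{i_s}^2\ge c\eta\cL^3/\ell$.
\end{itemize}
By stationarity, $3\cL\,\cE(\varphi)$ is at least the expectation of the sum of these two quantities. Hence $\cE(\varphi)\ge c_\gamma\eta\cL^2/\ell$ for every $\varphi$, and
\begin{equation}\label{eq:down}
X^2(E,T)\ge\frac{c_\gamma}{\log T}\;T^{\gamma(1-\delta)(\nu-2\delta)/(\lambda+\delta)}.
\end{equation}

Since $\delta$ is arbitrary, Eqs.~(\ref{eq:up}) and~(\ref{eq:down}) give the first limit. For the second, integrate Eq.~(\ref{eq:up}) over $|E|\le W/2+4$ and use Eq.~(\ref{eq:tail}) for the other energies. Then integrate Eq.~(\ref{eq:down}) over a small neighborhood of a maximum of the continuous function $\nu/\lambda$.
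\end{proof}

\subsection{Strong coupling}

\begin{theorem}\label{th:diff}
If $\gamma\ge3+W/4$, then $c_\gamma T\le X^2(T)\le C_\gamma T$ for all $T\ge1$.
\end{theorem}

\begin{proof}
Equation~(\ref{eq:wronsk}) with $l=j-1$ reads $G_{ij}(1-G_{j-1,j})=-G_{i,j-1}G_{jj}$. For $\gamma\ge3$, Eq.~(\ref{eq:apriori}) then gives $|G_{ij}|\le0.9\,|G_{i,j-1}|$ for all $j>i$ and all energies. The trial potential $\varphi_i=i$ therefore has $\cE\le C_\gamma$. With Eq.~(\ref{eq:tail}), this proves the upper bound.

For the lower bound take $|E|\le4$, so that $|z|\le5$. We claim that $\inf_i\im u_i\ge1/(2\sqrt k)$. Multiply the inter-layer hopping by $s\in[0,1]$, which multiplies the terms $G^{(l,r)}_{i\pm1}$ in Eqs.~(\ref{eq:cavity}) by $s^2$. Set $\zeta_i=1/u_i+ku_i$.

If the claim holds at some $s$, the first of Eqs.~(\ref{eq:cavity}) gives $|G_i^{(l,r)}|\le1/(d\gamma\im u_i)\le1/\gamma$. The second then gives $|\zeta_i|\le(W/2+6)/\gamma\le2$. At $s=0$ the bound $|\zeta_i|\le2$ holds unconditionally.

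Conversely, $|\zeta_i|\le2$ implies $|\zeta_i|^2\le2k$, and so
\[
4k(\im u_i)^2=(1+k|u_i|^2)^2-|\zeta_i|^2|u_i|^2\ge1+k^2|u_i|^4 .
\]
This forces $k|u_i|^2\ge1/4$, and hence $4k(\im u_i)^2\ge17/16$. The claim thus holds at $s=0$, and wherever it holds, it holds with a fixed margin. At fixed $\eta$ the $u_i$ are Lipschitz in $s$, uniformly in $i$. The claim therefore extends to $s=1$.

It follows that $a_i,w_i\ge c_\gamma$, and Eq.~(\ref{eq:lower0}) gives $c_{01}\ge c_\gamma$. Every trial potential has $\E(\varphi_1-\varphi_0)=1$, so $\cE\ge c_\gamma$ by Jensen's inequality. Integrating over $|E|\le4$ completes the proof.
\end{proof}

\section{Conclusions and outlook}\label{sec:concl}

For the model of Ref.~\cite{st} at $M=\infty$, and for every disorder strength, we have proved the following.
\begin{itemize}
\item Sub-diffusion is a true asymptotic regime over an interval of couplings, with the exponent~(\ref{eq:main}). The Griffiths phase is thus not confined to couplings that vanish with $L$.
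\item Transport is diffusive for $\gamma\ge3+W/4$. A dynamical transition therefore occurs at a finite, non-zero coupling.
\item The probability of an insulating sample is $e^{-[\nu+o(1)]\gamma L}$, with $\nu$ given by Eq.~(\ref{eq:nu}).
\item The same ratio $\gamma\nu/\lambda$ governs transport and the distribution of the LDoS.
\item Average correlations decay exponentially, at a rate that stays bounded below as $\gamma\to0$.
\end{itemize}

Several questions remain. We have not shown that $\beta^-=\beta^+$ at fixed $\gamma$, nor located the dynamical transition or proved that it is unique. Our results take $M\to\infty$ before $T\to\infty$, and they do not address interacting chains.

The weak-disorder limit of Eq.~(\ref{eq:nu}) also deserves study. The width $r(\psi)$ is comparable to the square root of the inverse participation ratio, which is expected to scale as $W^2$. This suggests $\hg_c\sim1/W$, rather than the $1/W^2$ proposed in Ref.~\cite{st}, but we have not proved it.

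\appendix

\section{Derivation of the network}\label{app:network}

Let $Q_{lj}$ be the sum of $|\cG^{\rm br}(o,y)|^2$ over the sites $y$ of layer $j$, where $\cG^{\rm br}$ is the resolvent of an isolated branch with root $o$ in layer $l$. If $y$ lies in one of the $d$ branches attached to $(l,e)$, then $\langle i,e|\cG|y\rangle=-\gamma G_{il}\,\cG^{\rm br}(o,y)$. Hence
\[
P_{ij}=|G_{ij}|^2+d\gamma^2\sum_l|G_{il}|^2Q_{lj}.
\]
The whole tree is also obtained by gluing two branches rooted in layer $l$. Seen from one root, gluing multiplies the branch amplitudes by $1/(1-u_l^2)$ on its own side, and by $-u_l/(1-u_l^2)$ on the other side. Thus $d\gamma^2Q_{lj}=\Lambda_lP_{lj}$, and
\begin{equation}\label{eq:BS}
P_{ij}=|G_{ij}|^2+\sum_l|G_{il}|^2\Lambda_lP_{lj}.
\end{equation}

Define
\[
Y_i=\eta\sum_j(j-i)P_{ij},\qquad S_i=\eta\sum_j(j-i)^2P_{ij},\qquad \chi_i=\Lambda_iY_i/w_i,\qquad \varphi_i=i+\chi_i .
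\]
At fixed $\eta$, Eq.~(\ref{eq:tail}) shows that $Y$, $S$ and $\chi$ are bounded and that all sums below converge absolutely. The first two moments of Eq.~(\ref{eq:BS}) are
\begin{equation}\label{eq:moments}
Y_i=\sum_l|G_{il}|^2w_l\,(l-i+\chi_l),\qquad
S_i=\sum_l|G_{il}|^2\big[w_l(l-i)^2+2w_l(l-i)\chi_l+\Lambda_lS_l\big].
\end{equation}
The first of these, together with Eq.~(\ref{eq:ward}), gives Kirchhoff's law:
\[
\sum_lc_{il}(\varphi_l-\varphi_i)=w_i(Y_i-a_i\chi_i)=\mu_i\chi_i .
\]

For any translation-covariant kernel, $\E\sum_jF(0,j)=\E\sum_jF(j,0)$. The first variation of $\cE$ in a stationary direction $\xi$ is therefore
\[
2\,\E\,\xi_0\Big[\mu_0\chi_0-\sum_jc_{0j}(\varphi_j-\varphi_0)\Big]=0 .
\]
Since $\cE$ is convex, $\varphi$ is a minimizer. The choice $\xi=\chi$ also gives
\[
2\cE(\varphi)=\E\sum_jc_{0j}\,j\,(\varphi_j-\varphi_0)=\E\sum_jc_{0j}(j^2+2j\chi_j).
\]
Finally, multiply the second of Eqs.~(\ref{eq:moments}) by $w_i$ and average. Using Eq.~(\ref{eq:ward}) once more, we find $\E\,w_0S_0=2\cE(\varphi)+\E\,\Lambda_0a_0S_0$. This says $\eta\,\E S_0=2\cE(\varphi)$, which is Proposition~\ref{prop:network}.

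\section{Counting the resonances}\label{app:nu}

\subsection{Construction of $\phi$}

On $[1,n]$ put $\phi^{(n)}=-R^{[1,n]}|1\rangle$, extended by zero. Applying $h_{[1,n+1]}-E$ shows that
\[
\|\phi^{(n+1)}-\phi^{(n)}\|\le\|R^{[1,n+1]}\|/|D_{[1,n]}| .
\]
By (F1) and (F3), the right side is at most $e^{-\lambda n/4}$ outside an event of probability $Ce^{-cn}$. So $\phi^{(n)}$ converges in $\ell^2$ almost surely, and also in probability uniformly in $E$. The negative half-line is treated in the same way and is independent of the positive one. Uniqueness follows from the constancy of the Wronskian.

The equation at site $1$ reads
\begin{equation}\label{eq:riccati}
1/\phi_1=E-\epsilon_1-\phi_1',
\end{equation}
where $\phi_1'=\phi_2/\phi_1$ has the law of $\phi_1$ and is independent of $\epsilon_1$. This has three consequences.

First, $1/\phi_1$ has density at most $1/W$. Hence $\Pp(|\phi_1|>1/s)\le Cs$, and then Eq.~(\ref{eq:riccati}) gives $\Pp(|\phi_1|<s)\le Cs$. Together with the density bound, this shows that the distribution functions of $\phi_1$ and of $\epsilon_*$ are equicontinuous, uniformly in $E$.

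Second, the support of $\phi_1$ in the projective line is invariant under $x\mapsto1/(E-\epsilon-x)$ for all $|\epsilon|\le W/2$. If $|E|<2+W/2$, one of these maps is conjugate to an irrational rotation. Then $\phi_1$ and $\epsilon_*$ have full support, and $\nu(E)>0$.

Third, write $\phi_n$ as a product of successive ratios and integrate over $\epsilon_1,\epsilon_2,\dots$ in turn. This gives $\E|\phi_n|^{1/2}\le(8/W)^{|n|/2}$. As $W\to\infty$, $\phi$ therefore concentrates on the origin, and $W\nu(0)\to4\sqrt k$.

\subsection{The mean number of resonances in a cell}

\begin{lemma}\label{lem:count}
Fix $\theta\in(0,1)$. The mean number of eigenpairs of $h_{\cC_n}$ with $|E_\alpha-E|\le\gamma[r(\psi_\alpha)\pm\theta]$ differs from $\gamma N\nu(E)$ by at most $\gamma N[2\theta/W+o(1)]$ as $\gamma\to0$, uniformly in $E$.
\end{lemma}

\begin{proof}
Insert $1=\sum_i\psi_\alpha(i)^2$. For a given $i$, fix all energies other than $\epsilon_i$. For almost every $E'$, exactly one value $\epsilon_*^{i,E'}$ of $\epsilon_i$ makes $E'$ an eigenvalue. Let $\psi^{i,E'}$ be the corresponding eigenvector. These are the finite-volume versions of $\epsilon_*$ and $\phi/\|\phi\|$, centered at $i$. Since $\partial E_\alpha/\partial\epsilon_i=\psi_\alpha(i)^2$, a change of variables turns the mean number into
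\[
\frac1W\sum_{i\in\cC_n}\int\mathrm{d}E'\;\Pp\Big(|\epsilon_*^{i,E'}|\le W/2,\ \ |E'-E|\le\gamma[r(\psi^{i,E'})\pm\theta]\Big).
\]
Only $|E'-E|\le C\gamma$ contributes. The sites within $m$ of the ends of the cell contribute $O(\gamma m)=o(\gamma N)$, and we discard them.

The pair $(\epsilon_*^{i,E'}-E',\psi^{i,E'})$ is a function of the variables $\epsilon_j-E'$. Replacing $E'$ by $E$ changes their joint law by at most $N|E'-E|/W=o(1)$ in total variation. At energy $E$ the pair converges in probability to its infinite-volume version. By the equicontinuity shown above, small changes of $\epsilon_*$ affect the first condition only with probability $o(1)$.

We may thus set $E'=E$ in the superscripts, with an error $o(\gamma)$ per site. The integral over $E'$ then produces $2\gamma\max\{r\pm\theta,0\}$. This is a Lipschitz function of the eigenvector and lies within $2\gamma\theta$ of $2\gamma r$. Passing to infinite volume proves the lemma.
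\end{proof}

The same comparison of nearby energies, made in a fixed large volume, shows that $\nu$ is continuous.

\section{Hot and cold cells}\label{app:cells}

\subsection{Definitions and probabilities}

Let $\theta=\delta\min\{1,W\}/8$ and $K_0=2\sqrt k+1$, and recall that $\Delta=\gamma^{3/4}$. For a cell or double cell $J$, consider the following conditions.
\begin{itemize}
\item[(T1)] $h_J$ has at most one eigenvalue within $\Delta$ of $E$.
\item[(T2)] $\sum_\alpha|\psi_\alpha(i)\psi_\alpha(j)|\le\gamma^5$ whenever $|i-j|\ge m$.
\item[(T3)] If $|E_\alpha-E|\le K_0\gamma$, then $|\psi_\alpha|$ attains its maximum at a site $i_0$ farther than $3m$ from every grid point.
\item[(T4)] Any two subintervals of $J$ that are not regular intersect.
\item[(T5)] Every regular subinterval $J'$ has $|D_{J'}|\ge e^{\lambda|J'|-\delta N/3}$.
\end{itemize}
At a maximum $i_0$ we have $\psi_\alpha(i_0)^2\ge1/|J|$. So (T2) implies
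\begin{equation}\label{eq:core}
|\psi_\alpha(j)|\le\gamma^4\qquad\text{for }|j-i_0|\ge m .
\end{equation}

The probability that any of the five conditions fails is $o(\gamma N)$, for the following reasons.
\begin{itemize}
\item By (F1), (T1) fails with probability $O(N^2\Delta^2)$, where $\Delta^2=\gamma^{3/2}$. By (F1) and independence, (T4) fails with probability $O(N^6\Delta^2)$.
\item By (F2) and Markov's inequality, (T2) fails with probability $O(N^2\gamma^{-5}e^{-cm})$.
\item If (T2) holds and (T3) fails, a level within $K_0\gamma$ of $E$ has at least half its weight within $4m$ of the grid. By (F1) this has probability $O(\gamma m)$.
\item (T5) is automatic when $\lambda|J'|\le\delta N/6$, because regularity gives $|D_{J'}|\ge\Delta$. For the longer subintervals, (F3) bounds the failure probability by $O(N^2e^{-cN})$.
\end{itemize}

We call $\cC_n$ \emph{hot} if it satisfies (T1)--(T3) and has a level with $|E_\alpha-E|\le\gamma[r(\psi_\alpha)-\theta]$. We call $\cC_n$ \emph{cold} if both $\cC_n$ and $J_n$ satisfy (T1)--(T5), and $\cC_n$ has no level with $|E_\alpha-E|\le\gamma[r(\psi_\alpha)+\theta]$.

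By the Minami estimate, the probability of having a level of either kind differs from the mean number of such levels by $O(N^2\gamma^2)$. Lemma~\ref{lem:count} then shows that a cell is hot with probability at least $\gamma N(\nu-\delta)$. It also shows that a cell fails to be cold with probability at most $\gamma N(\nu+\delta/2)$.

The latter bound is at most $x(1-x)^2$ for $x=\gamma N(\nu+3\delta/4)$. Each event ``$\cC_n$ is not cold'' is independent of the family of all the others except its two neighbors. By the Lov\'asz local lemma~\cite{lll}, any $s$ cells are therefore all cold with probability at least $(1-x)^s\ge e^{-\gamma Ns(\nu+\delta)}$. This proves part (i) of Proposition~\ref{prop:cells}.

\subsection{A hot cell is a thermal inclusion}

Let $J=[p,q]$ be a hot cell, with resonant level $(E',\psi)$ and core $I=\{i:|i-i_0|<m\}$. Suppose that $a_i<1$ throughout $J$. We will derive a contradiction with Eq.~(\ref{eq:r}). The symbol $\approx$ denotes equality up to $O(N^C\gamma^{1/4})=o(1)$.

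The symmetric matrix $F=\gamma G$ has entries bounded by $\sqrt2$. For $j\in J$, let $F_j$ be the restriction of its $j$-th column to $J$. By Eq.~(\ref{eq:dyson}),
\begin{equation}\label{eq:column}
(h_J-E)F_j=\gamma|j\rangle+(\ii\eta+d\gamma u)F_j-F_{p-1,j}|p\rangle-F_{q+1,j}|q\rangle .
\end{equation}
Apply the inverse of $h_J-E$ on the orthogonal complement of $\psi$. By (T1) it has norm at most $1/\Delta$. By (T2) and (T3) its entries between $I$ and $\{p,q\}$ are at most $\gamma^5/\Delta$. Hence
\[
F_{ij}\approx\psi_i\,(F\psi)_j\qquad(i\in I,\ j\in J).
\]
Put $f=\psi^{T}F\psi$, so that $|f|\le CN$. Summing against $\psi_j$ gives $(F\psi)_i\approx f\psi_i$, and consequently $F_{ii}\approx f\psi_i^2$, for $i\in I$.

Next project Eq.~(\ref{eq:column}) on $\psi$, sum against $\psi_j$, and divide by $\gamma$. The boundary terms and the sites outside $I$ are negligible by Eq.~(\ref{eq:core}). We obtain
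\begin{equation}\label{eq:level}
\frac{E'-E}\gamma\,f\approx1+d\sum_{i\in I}f\psi_i^2u_i .
\end{equation}
Since $|E'-E|\le2\sqrt k\,\gamma$ and $|u_i|<1$, this implies $|f|\ge c$. The matrix $\im G$ is positive, so our assumption gives $0\le\im f\le\gamma\sum_{i\in J}a_i\le\gamma N$. We may therefore replace $f$ by its real part.

Let $\tilde u_i\in(-1,1)$ solve $\tilde u_i/(1-\tilde u_i^2)=f\psi_i^2$, that is,
\[
2f\psi_i^2\tilde u_i=\sqrt{1+4f^2\psi_i^4}-1 .
\]
By Eq.~(\ref{eq:dyson}),
\[
F_{ii}-f\psi_i^2=\frac{(u_i-\tilde u_i)(1+u_i\tilde u_i)}{(1-u_i^2)(1-\tilde u_i^2)} .
\]
Because $|u_i|\le1/\sqrt2$, it follows that $u_i\approx\tilde u_i$ on $I$. Substitute this in Eq.~(\ref{eq:level}), restore the negligible sites outside $I$, and put $s=1/(2|f|)$. Then
\[
\frac{|E'-E|}\gamma\approx2s+d\sum_i\Big(\sqrt{s^2+\psi_i^4}-s\Big)\ge r(\psi).
\]
This contradicts $|E'-E|\le\gamma[r(\psi)-\theta]$, and proves part (ii).

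\subsection{A run of cold cells is insulating}

Suppose that $\cC_{n-1}$ and $\cC_n$ are cold. Write $J=J_n=[p,q]$ and $x=x_n$.

\emph{Step 1: a spectral gap.} We show that
\begin{equation}\label{eq:gap}
\|\cG^J\|\le2/(\theta\gamma).
\end{equation}
The intra-layer term has norm $2\sqrt k\,\gamma$. So the claim is immediate if $h_J$ has no level within $K_0\gamma$ of $E$.

Otherwise let $(E',\psi)$ be that level. By (T3) and Eq.~(\ref{eq:core}), $\psi$ is concentrated in one of the two cells. Its restriction to that cell solves the eigenvalue equation up to $O(\gamma^4)$. By (T1) for the cell, there is an eigenpair of the cell within $O(\gamma^3)$ of $(E',\psi)$. Since the cell is cold and $r$ is Lipschitz,
\[
|E'-E|\ge\gamma[r(\psi)+\theta-o(1)].
\]
Take any real $E''$ within $\theta\gamma/2$ of $E$. By (T1) for $J$, the compression of $H_J-E''$ to the complement of $\psi\otimes\ell^2(\Gamma)$ has an inverse of norm at most $2/\Delta$. The Schur complement is
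\[
E'-E''+\gamma\sum_i\psi_i^2A_i+O(\gamma^2/\Delta),
\]
which is invertible because $\gamma^2/\Delta=o(\gamma)$. This proves Eq.~(\ref{eq:gap}).

\emph{Step 2: decay.} Pairwise intersecting intervals have a common point. By (T4) there is thus a site $x'\in J$ such that every subinterval avoiding $x'$ is regular. Repeated use of the resolvent identity gives
\[
\cG^J_{xq}=\begin{cases}
-\,\cG^J_{xx}\;\cG^{(x,q]}_{x+1,q}&\text{if }x'\le x,\\[3pt]
\pm\,\cG^{[p,x')}_{xx}\;\cG^{(x,x')}_{x+1,x'-1}\;\cG^J_{x'x'}\;\cG^{(x',q]}_{x'+1,q}&\text{if }x'>x,
\end{cases}
\]
where factors belonging to empty intervals are omitted. All intervals here other than $J$ are regular. Lemma~\ref{lem:stab} applies to them with $V_l=\gamma A_l-\ii\eta$. Combining it with (T5) and Eq.~(\ref{eq:gap}), we obtain
\begin{equation}\label{eq:decay}
\|\cG^J_{xq}\|\le\frac{C}{\gamma\Delta}\,e^{-\lambda N+2\delta N/3}\le\frac12\,e^{-(\lambda-\delta)N}.
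\end{equation}
The same bound holds for $\cG^J_{xp}$.

\emph{Step 3: iteration.} For $y\in J$ and any $j$,
\[
\cG_{yj}=\cG^J_{yj}-\cG^J_{yp}\,\cG_{p-1,j}-\cG^J_{yq}\,\cG_{q+1,j},
\]
where $\cG^J_{yj}=0$ for $j\notin J$. Apply the triangle inequality in the norm $[\eta\sum_j\tau(Y_jY_j^\dagger)]^{1/2}$. Because $\tau$ is a trace, left multiplication by an operator increases this norm by at most the operator norm. Hence
\begin{equation}\label{eq:sub}
\sqrt{a_y}\le\sqrt\eta\,\|\cG^J\|+\|\cG^J_{yp}\|\sqrt{a_{x_{n-1}}}+\|\cG^J_{yq}\|\sqrt{a_{x_{n+1}}}.
\end{equation}
Taking $y=x_n$ and using Steps 1 and 2, we get
\[
\sqrt{a_{x_n}}\le\frac{2\sqrt\eta}{\theta\gamma}+e^{-(\lambda-\delta)N}\max_\pm\sqrt{a_{x_{n\pm1}}}.
\]

Under the hypothesis of part (iii), this inequality holds at every grid point within $\ell-1$ of $y$. Let $x_n$ be the grid point nearest to $y$. Starting from $x_{n\pm1}$, iterate the inequality $\lceil(\ell-3N)/N\rceil$ times, and finish with the bound $a_i\le\sqrt2/\gamma$. The result is
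\[
\sqrt{a_{x_{n\pm1}}}\le C\gamma^{-1}\big(\sqrt\eta+e^{-(\lambda-\delta)(\ell-3N)}\big).
\]
One more use of Eqs.~(\ref{eq:sub}) and~(\ref{eq:gap}) gives $a_y\le C\gamma^{-4}\big(\eta+e^{-2(\lambda-\delta)(\ell-3N)}\big)$. For small $\gamma$ this implies Eq.~(\ref{eq:cold}), and completes the proof of Proposition~\ref{prop:cells}.

\end{document}
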